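\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{re}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Short proofs for the real subrank of order-three tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biaggi, Draisma and Eggleston proved that componentwise multiplication in $D^n$, where $D$ is a real division algebra of dimension at least two, has subrank at most $\frac n2\dim D$. We derive this directly from the fact that deleting a row or a column of a matrix lowers its rank by at most one. The proof works over every field and allows the $n$ algebras to differ. We also obtain their square-root lower bound on the real subrank by evaluating a single determinant, and we give short proofs of their two theorems on typical subranks.
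\end{abstract}

\maketitle

\section{Introduction}

The rank of a matrix is the size of the largest identity matrix that can be extracted from it by row and column operations. Strassen's subrank \cite{Str87} carries this description over to tensors. For a bilinear map, it counts the scalar products that one evaluation of the map can deliver simultaneously. The answer depends on the field, and Biaggi--Draisma--Eggleston \cite{BDE25} investigated it over $\RR$. Among other things, they gave a negative answer to the following question:
\begin{quote}
\emph{Can $n$ complex multiplications deliver more than $n$ independent real multiplications?}
\end{quote}
Their introduction states four theorems. We prove all four here, without assuming any result from their paper. The largest simplification is in the theorem that answers the question above.

Throughout, vector spaces are finite-dimensional, $[r]:=\{1,\dots,r\}$, and a \emph{tensor} over a field $k$ is a trilinear form $T:U\times V\times W\to k$. Its \emph{format} is $(\dim U,\dim V,\dim W)$.

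\begin{definition}
A \emph{diagonal} of length $r$ for $T$ is a family of triples $(u_i,v_i,w_i)\in U\times V\times W$, $i\in[r]$, with
\[
T(u_i,v_j,w_l)=\begin{cases}1&\text{if } i=j=l,\\ 0&\text{otherwise.}\end{cases}
\]
The \emph{subrank} $Q(T)$ is the greatest length of a diagonal. If $T$ is real, its \emph{complex subrank} $Q_\CC(T)$ is the subrank of its $\CC$-trilinear extension.
\end{definition}

This is the usual notion: the $u_i$, the $v_i$ and the $w_i$ are the rows of three matrices that take $T$ to the unit tensor $\sum_{i=1}^r e_i\otimes e_i\otimes e_i$. Note that each of the three families is linearly independent. Section~\ref{sec:sqrt} compares the two subranks.

\begin{thm}[{\cite[Section~2]{BDE25}}]\label{thm:sqrt}
Every real tensor $T$ satisfies $Q(T)\ge\lfloor\sqrt{Q_\CC(T)}\rfloor$.
\end{thm}

We keep the idea of \cite{BDE25} of transferring an open condition from $\CC$ to $\RR$. Most of their proof goes into constructing, by a product of shears, a complex point that satisfies the condition. We replace this construction by row and column sums. Chen--Ye \cite{CY25a} have another approach, through geometric rank. It also covers finite fields, but over $\RR$ it gives the weaker bound $Q_\CC(T)\le 2Q(T)^2+3Q(T)$.

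\bigskip

An \emph{algebra} is a vector space $A$ with a bilinear product, which need not be associative or have a unit. We write $Q(A)$ for the subrank of the product, that is, of the tensor $(u,v,w)\mapsto\langle w,uv\rangle$ on $A\times A\times A^*$. We call $A$ a \emph{division algebra} if the left multiplication $L_a$ is invertible for each $a\neq0$. Direct products of algebras carry the componentwise product. Our main goal, reached in Section~\ref{sec:division}, is the following.

\begin{thm}[{\cite[Section~5]{BDE25}}; Corollary~\ref{cor:real} below]\label{thm:main}
If $D$ is a real division algebra with $\dim_\RR D\ge2$, then for all $n$,
\[
Q(D^n)\le \frac n2\dim_\RR D .
\]
For the complex numbers and the quaternions, viewed as real algebras, $Q(\CC^n)=n$ and $Q(\HH^n)=2n$.
\end{thm}

The factors cannot be treated separately, because subrank is not additive under direct sums \cite{DMZ24}. The only earlier proof that we know is the original one. It sets up two reformulations of the subrank and then argues by induction on $n$, applying the hypothesis once to a subspace and once to a quotient. It ends by lifting linear relations among products from the quotient and intersecting two subspaces.

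Our proof needs none of these steps. We treat the second input and the dual of the output symmetrically, and we eliminate each group of factors on whichever of these two sides costs fewer dimensions. Sylvester's rank inequality shows that the cheaper side costs at most half the dimension of the group. The same inequality shows that the total cost is at least the subrank.

Two ingredients come from \cite{BDE25}: looking at the factors in which one vector $u_i$ is nonzero, and bounding the rank of a restricted slice, which is done there for a single copy of $\HH$. Elimination by passing to subspaces is in the spirit of the substitution method for tensor rank, as in \cite{AS81}, and the final count is a form of Tao's bound on the slice rank of a diagonal tensor \cite{Tao16}.

\bigskip

The other two theorems concern the values that the subrank takes on open sets.

\begin{definition}
An integer $r$ is a \emph{typical subrank} of a format if $Q=r$ on some nonempty Euclidean open set of real tensors of that format.
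\end{definition}

\begin{thm}[{\cite[Section~3]{BDE25}}]\label{thm:interval}
The typical subranks of any format form an interval of integers.
\end{thm}

The corresponding statement for rank is due to Bernardi--Blekherman--Ottaviani \cite{BBO18}; see \cite{BBS20} for matrix completion. As in \cite{BBO18,BDE25}, we use semialgebraicity and rank-one modifications. In Section~\ref{sec:interval}, one small translation takes the place of their calculation with closures and interiors.

\begin{thm}[{\cite[Section~4]{BDE25}}]\label{thm:small}
The set of typical subranks is
\begin{enumerate}
\item $\{1,2\}$ for the format $(2,2,2)$;
\item $\{2\}$ for $(3,3,3)$, for $(3,3,4)$, and for $(2,n_2,n_3)$ with $n_2\ge2$ and $n_3\ge3$;
\item $\{2,3\}$ for $(3,3,5)$, $(3,4,4)$ and $(4,4,4)$.
\end{enumerate}
\end{thm}

Like the original, the proof in Section~\ref{sec:small} relies on the formula of Pielasa--\v{S}afr\'anek--Shatsila \cite{PSS24} for the generic complex subrank. The smaller typical values all follow from Sylvester's inequality.

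\section{From complex to real subrank}\label{sec:sqrt}

We start with a sufficient condition for a diagonal to exist that can be tested by a determinant.

\begin{lem}\label{lem:independent}
Let $u_1,\dots,u_s\in U$ and $v_1,\dots,v_s\in V$. If the $s^2$ linear forms $T(u_i,v_j,\cdot)$ on $W$ are linearly independent, then $Q(T)\ge s$.
\end{lem}

\begin{proof}
Independent linear forms take any prescribed values at some vector. Choose $w_l$ at which $T(u_l,v_l,\cdot)$ is $1$ and the other forms are $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
Let $s^2\le Q_\CC(T)$. Index a complex diagonal of length $s^2$ as $(a_{ij},b_{ij},c_{ij})$ with $i,j\in[s]$, and form the row sums $u_i:=\sum_j a_{ij}$ and the column sums $v_j:=\sum_i b_{ij}$. Row $i$ and column $j$ meet only in position $(i,j)$, so
\[
T(u_i,v_j,c_{pq})=\delta_{ip}\delta_{jq}.
\]
Thus the $s^2\times s^2$ determinant $\det\bigl(T(u_i,v_j,c_{pq})\bigr)_{(i,j),(p,q)}$, viewed as a polynomial in the coordinates of the vectors $u_i,v_j,c_{pq}$, is not identically zero. It is therefore nonzero for some choice of real vectors, and Lemma~\ref{lem:independent} gives $Q(T)\ge s$.
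\end{proof}

\begin{re}
The same proof applies with any infinite field in place of $\RR$ and any extension of it in place of $\CC$.
\end{re}

\section{Subrank of products of division algebras}\label{sec:division}

In this section we prove Theorem~\ref{thm:main}. The upper bound uses only Sylvester's rank inequality, in the following form.

\begin{lem}\label{lem:sylvester}
If $b$ is a bilinear form on $V\times W$, and $V'\subseteq V$ and $W'\subseteq W$ are subspaces, then
\[
\rk b-\rk\bigl(b|_{V'\times W'}\bigr)\le\codim V'+\codim W'.
\]
\end{lem}

\begin{proof}
In suitable bases, restricting deletes $\codim V'$ rows and $\codim W'$ columns from the matrix of $b$. Each deletion lowers the rank by at most one.
\end{proof}

\begin{thm}\label{thm:division}
Let $D_1,\dots,D_n$ be division algebras over any field. Then
\[
Q(D_1\times\dots\times D_n)\le\sum_{t=1}^n\Bigl\lceil\frac{\dim D_t}{2}\Bigr\rceil .
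\]
\end{thm}

\begin{proof}
We write a superscript $(t)$ for the component in $D_t$ or $D_t^*$. Take a diagonal $(u_i,v_i,w_i)_{i\in[r]}$, let $V$ be the span of the $v_i$ and $W$ the span of the $w_i$, and set
\[
b_i(v,w):=\langle w,u_iv\rangle=\sum_{t=1}^n\bigl\langle w^{(t)},u_i^{(t)}v^{(t)}\bigr\rangle .
\]
On $V\times W$, each $b_i$ has rank $1$ and $b_1+\dots+b_r$ has rank $r$. Define pairwise disjoint, possibly empty, sets
\[
S_i:=\bigl\{t\in[n]\bigm| u_i^{(t)}\ne0\text{ and }u_j^{(t)}=0\text{ for all }j<i\bigr\},
\]
and put $A_i:=\prod_{t\in S_i}D_t$ and $m_i:=\dim A_i$. For $i=1,\dots,r$ in turn, we will shrink $V$ or $W$ by at most $\lceil m_i/2\rceil$ dimensions, so that all vectors in the shrunken space have zero components on $S_i$.

Suppose that the steps before step $i$ have been carried out. For $v$ and $w$ in the current spaces $V$ and $W$,
\begin{equation}\label{eq:slice}
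b_i(v,w)=\sum_{t\in S_i}\bigl\langle w^{(t)},u_i^{(t)}v^{(t)}\bigr\rangle ,
\end{equation}
because any other $t$ either has $u_i^{(t)}=0$ or belongs to an earlier $S_j$. The right-hand side is a bilinear form on $A_i\times A_i^*$. It has full rank $m_i$, since left multiplication by $u_i^{(t)}\neq0$ is invertible. Let $V_i\subseteq A_i$ and $W_i\subseteq A_i^*$ be the projections of $V$ and $W$. By \eqref{eq:slice}, the rank of this form on $V_i\times W_i$ equals the rank of $b_i$ on $V\times W$, which is at most $1$. Lemma~\ref{lem:sylvester} gives $m_i-1\le(m_i-\dim V_i)+(m_i-\dim W_i)$, that is,
\[
\dim V_i+\dim W_i\le m_i+1 .
\]
Hence one of $V_i,W_i$ has dimension at most $\lfloor(m_i+1)/2\rfloor=\lceil m_i/2\rceil$. Replace the corresponding one of $V,W$ by the kernel of its projection. This completes step $i$, and by \eqref{eq:slice} the form $b_i$ now vanishes on $V\times W$.

After all $r$ steps, the rank of $b_1+\dots+b_r$ has dropped from $r$ to $0$. By Lemma~\ref{lem:sylvester} and the disjointness of the $S_i$,
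\[
r\le\sum_{i=1}^r\Bigl\lceil\frac{m_i}2\Bigr\rceil\le\sum_{t=1}^n\Bigl\lceil\frac{\dim D_t}{2}\Bigr\rceil. \qedhere
\]
\end{proof}

\begin{cor}\label{cor:real}
A real division algebra $D$ of dimension $m\ge2$ satisfies $Q(D^n)\le nm/2$. Moreover, over $\RR$ we have $Q(\RR^a\times\CC^b\times\HH^c)=a+b+2c$ for all $a,b,c\ge0$.
\end{cor}

\begin{proof}
The function $x\mapsto\det L_x$ has no zero on the connected set $D\setminus\{0\}$, so its sign there is constant. As $\det L_{-x}=(-1)^m\det L_x$, the number $m$ is even. Both upper bounds now follow from Theorem~\ref{thm:division}.

Diagonals of the factors together form a diagonal of their product, so the lower bound can be checked on each factor. Clearly $Q(\RR),Q(\CC)\ge1$. In $\HH$, the products of $1,\mathbf i$ with $1,\mathbf j$ are the basis vectors $1,\mathbf j,\mathbf i,\mathbf k$, so $Q(\HH)\ge2$ by Lemma~\ref{lem:independent}.
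\end{proof}

\begin{re}
Over an infinite field $k$, Theorem~\ref{thm:division} is also an equality when each $D_t$ is a simple field extension. This follows from the standard interpolation argument; compare \cite[Proposition~3.1]{CY25b}. Indeed, let $k(\alpha)$ have degree $m$, put $r=\lceil m/2\rceil$, and let $\ell_1,\dots,\ell_r$ be the Lagrange polynomials of distinct points $x_1,\dots,x_r\in k$. Take $u_i=v_i=\ell_i(\alpha)$, and let $w_i$ send $p(\alpha)$ to $p(x_i)$ for polynomials $p$ of degree less than $m$. This is a diagonal because $\deg(\ell_i\ell_j)=2r-2<m$.
\end{re}

\section{Typical subranks form an interval}\label{sec:interval}

We now fix bases and regard real tensors as $n_1\times n_2\times n_3$ arrays. We need the following special case of a lemma in \cite[Section~3]{BDE25}.

\begin{lem}\label{lem:entry}
If $T$ and $T'$ differ in at most one entry, then $|Q(T)-Q(T')|\le1$.
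\end{lem}

\begin{proof}
The two tensors agree when the first argument lies in a certain hyperplane $H$. Let $(u_i,v_i,w_i)_{i\in[r]}$ be a diagonal for $T$, numbered so that $u_r\notin H$ unless all $u_i$ lie in $H$. For $i<r$, choose $\lambda_i$ with $u_i-\lambda_iu_r\in H$. Then $(u_i-\lambda_iu_r,v_i,w_i)_{i<r}$ is a diagonal for $T$, and hence for $T'$. So $Q(T')\ge Q(T)-1$, and the roles of $T$ and $T'$ can be exchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
Each of the finitely many nonempty sets $\{Q\ge r\}$ is a projection of a real algebraic set. By the Tarski--Seidenberg theorem \cite[Theorem~2.2.1]{BCR98}, membership in it is determined by the signs of finitely many nonzero polynomials. Let $p$ be the product of all these polynomials. Where $p\ne0$, the subrank is locally constant, and hence typical.

Suppose that $Q=r$ near $T$ and $Q=s$ near $T'$. Change one entry at a time to get a sequence $T=T_0,T_1,\dots,T_N=T'$. The polynomial $E\mapsto\prod_jp(T_j+E)$ is not identically zero, so it is nonzero at arbitrarily small tensors $E$. For a sufficiently small such $E$, the numbers $Q(T_j+E)$ are all typical and lead from $r$ to $s$. By Lemma~\ref{lem:entry}, they skip no integer.
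\end{proof}

\section{Typical subranks of small formats}\label{sec:small}

We use the following theorem from \cite{PSS24}: on a nonempty Zariski open set of complex tensors of format $(n_1,n_2,n_3)$, the subrank equals
\[
g:=\min\bigl\{n_1,\,n_2,\,n_3,\,\lfloor\sqrt{n_1+n_2+n_3-2}\rfloor\bigr\}.
\]
The next lemma and the argument for it are from \cite[Section~3]{BDE25}.

\begin{lem}\label{lem:largest}
The largest typical subrank is $g$.
\end{lem}

\begin{proof}
We have $Q\le Q_\CC=g$ on a dense open set of real tensors, so it suffices to find a nonempty open set on which $Q\ge g$. Let $X$ be the affine space of tensors whose leading $g\times g\times g$ block is the unit tensor. Over $\RR$ and over $\CC$, the set $\{Q\ge g\}$ is the image of $\GL_{n_1}\times\GL_{n_2}\times\GL_{n_3}\times X$ under the change-of-basis map. Over $\CC$ this map is dominant, so its differential is surjective somewhere. A minor witnessing this is a nonzero polynomial, so the differential is also surjective at a real point. Hence the real image has nonempty interior.
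\end{proof}

\begin{lem}\label{lem:open}
Let $T$ be a real tensor of format $(n_1,m,m)$ with $\rk T(u,\cdot,\cdot)\ge\rho$ for all $u\ne0$. Then every tensor sufficiently close to $T$ has subrank at most $m-(\rho-1)/2$.
\end{lem}

\begin{proof}
The hypothesis persists near $T$, because $u$ can be confined to the compact unit sphere. Given a diagonal of length $r\ge1$, the slice at $u_1$ has rank $1$ on the spans of the $v_i$ and the $w_i$. So $\rho-1\le2(m-r)$ by Lemma~\ref{lem:sylvester}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
By Lemma~\ref{lem:largest}, the largest typical subrank is $2$ in cases (1) and (2), and $3$ in case (3).

Every nonzero tensor has $Q\ge1$. In cases (2) and (3), consider the leading $2\times2\times3$ block. For a dense open set of tensors, its three $2\times2$ slices span a hyperplane $\{M\mid\sum_{i,j}N_{ij}M_{ij}=0\}$ with $N$ invertible. After a change of bases in the first two factors, the equation of this hyperplane is $M_{12}-M_{21}=0$. The hyperplane then contains both diagonal matrix units, so $Q\ge2$.

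It remains to find a nonempty open set with $Q\le1$ in case (1), and with $Q\le2$ in case (3). Apply Lemma~\ref{lem:open} to the following tensors, noting that the subrank does not depend on the order of the three arguments.
\[
\begin{array}{llcc}
\text{format}&\text{slices }T(u,\cdot,\cdot)&\rho&\lfloor m-(\rho-1)/2\rfloor\\ \hline
(2,2,2)&L_u,\ u\in\CC&2&1\\
(4,4,4)&L_u,\ u\in\HH&4&2\\
(3,4,4)&L_u,\ u\in\HH\text{ purely imaginary}&4&2\\
(5,3,3)&\text{symmetric $3\times3$ matrices of trace zero}&2&2
\end{array}
\]
In the last row we may take $\rho=2$ because a real symmetric matrix of rank one has nonzero trace.
\end{proof}

\begin{re}
The complex, quaternion and trace-zero examples appear in \cite{BDE25}, where the last one is attributed to Tim Seynnaeve.
\end{re}

\end{document}
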